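\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{algo}{Algorithm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\sat}{sat}

\begin{document}

\title{Approximate Equilibria in Shapley-Scarf Markets\\ with Duplicate Houses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When identical houses must carry identical prices, a Shapley-Scarf market may have no competitive equilibrium. The natural fallback is to maximize the number of agents who receive a best house they can afford. The approximability of this problem has been open, both for general and for trichotomous preferences. We settle both cases. Under general preferences, $n^{2/3}$ of the $n$ agents can always be satisfied, up to a logarithmic factor, and some markets allow no more. The resulting approximation ratio $O((n\log n)^{1/3})$ cannot be improved to $n^{1/3-\varepsilon}$ unless $\mathrm{NP}=\mathrm{ZPP}$. Under trichotomous preferences, two thirds of the agents can always be satisfied. The resulting ratio $3/2$ is optimal under the Unique Games Conjecture.
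\end{abstract}

\section{Introduction}

Tenants swap apartments, students swap dormitory rooms, and workers swap shifts. In each case, every participant brings one indivisible object to the market and leaves with one, and no money changes hands. \citet{SS74} show that such a market always has a competitive equilibrium. Gale's \textit{top trading cycles} (TTC) algorithm finds one: give all houses in a cycle the same price, and make earlier cycles more expensive. Each agent then receives a best house among those he can afford. The prices explain the outcome, since any house that an agent would rather have is worth more than the one he brought.

However, this argument needs a separate price for every house. Many markets contain duplicates, such as apartments with the same floor plan or shifts at the same hour, and it is hard to justify pricing two identical objects differently. Once duplicates must share a price, an equilibrium may fail to exist. \citet{FSW03} show that deciding existence is NP-complete. \citet{CF10} show that existence can be decided in polynomial time when preferences over house types are strict. They also show that it remains NP-complete for \textit{trichotomous} preferences, where each agent only reports which types he would trade for.

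It is then natural to ask how close to equilibrium a market can come. Call an agent \textit{satisfied} if he receives a best house he can afford. \citet{CS10} study the minimum number of unsatisfied agents. \citet{CJ11} study the maximum number of satisfied agents, denoted $\sat(M)$, as an approximation problem. For trichotomous preferences, they give a $2$-approximation. They show that ratios below $21/19$ are NP-hard to achieve, and that the bound rises to $5/4$ under the Unique Games Conjecture (UGC). For general preferences, the corresponding hardness bounds are $6/5$ and $3/2$. To our knowledge, these bounds have not been improved. They leave two questions open. Is the factor $2$ optimal for trichotomous preferences? And what ratio can be achieved for general preferences; in particular, is a constant possible?

We answer both questions. For general preferences, no constant ratio is possible, and the threshold is $n^{1/3}$. This statement contains three results. First, a deterministic polynomial-time algorithm satisfies $\Omega(n^{2/3}/(\log n)^{1/3})$ agents in every market. Second, there are markets in which at most $9n^{2/3}$ agents can be satisfied. Third, it is hard to approximate $\sat(M)$ within $n^{1/3-\varepsilon}$, even for strict preferences. For trichotomous preferences, the threshold is $3/2$. Two thirds of the agents can always be satisfied, this fraction is the best possible, and no better ratio can be achieved under the UGC. The following table summarizes; the hardness bounds are stated up to an arbitrarily small $\varepsilon$.

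\begin{center}
\begin{tabular}{lcc}
 & \citet{CJ11} & This paper\\ \hline
General: algorithm & -- & $O((n\log n)^{1/3})$\\
General: hardness & $6/5$; \ $3/2$ under UGC & $n^{1/4}$; \ $n^{1/3}$ if $\mathrm{NP}\neq\mathrm{ZPP}$\\
Trichotomous: algorithm & $2$ & $3/2$\\
Trichotomous: hardness & $5/4$ under UGC & $3/2$ under UGC
\end{tabular}
\end{center}

The contrast between the two cases may be useful to a market designer. If participants only care whether they trade up, then uniform prices for identical objects can always be made to work for most of them. If participants also rank the objects they would trade for, then uniform prices may work for only a vanishing share, however the prices are chosen.

Our proofs build on earlier ideas. The trichotomous algorithm of \citet{CJ11} either executes a large set of trading cycles or orders the prices so that the remaining agents cannot afford to move. We apply this dichotomy inside the price levels of an auxiliary assignment game in the sense of \citet{ShSh71}. Our trichotomous hardness proof uses a directed version of their reduction from vertex cover, together with a theorem of \citet{Svensson13}. Our hardness proof for general preferences starts from the inapproximability of independent set, due to \citet{Hastad99} and \citet{Zuckerman07}. The algorithm for general preferences uses greedy covering \citep{Lovasz75}, the method of conditional expectations \citep{AS16}, and the sparsity of vertices of a polytope. The main new step is to combine these tools to find a small set of types within which many agents can receive their favorite.

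Section \ref{sec:model} presents the model. Section \ref{sec:ttc} explains what TTC achieves with duplicates. Section \ref{sec:results} states the main results, and Section \ref{sec:concl} concludes. Proofs are in Appendix \ref{app}.

\section{Model}\label{sec:model}

Let $A$ be a set of $n\geq2$ agents and $H$ a set of $m$ house types. Agent $a$ owns one house, of type $\omega(a)$. Type $h$ has $n_h\geq1$ owners. Each agent has a weak order over $H$. A type is \textbf{acceptable} to $a$ if it is at least as good as $\omega(a)$. We say that $a$ \textbf{likes} $h$ if he strictly prefers $h$ to $\omega(a)$, and we write $L(a)$ for the set of types he likes. These data form a \textbf{market} $M$.

Preferences are \textbf{strict} if no agent is indifferent between two acceptable types. They are \textbf{trichotomous} if each agent $a$ is indifferent among the types in $L(a)$, and finds no type outside $L(a)\cup\{\omega(a)\}$ acceptable.

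\subsection{Solutions}

An \textbf{allocation} is a map $x:A\to H$ that gives every agent an acceptable type and gives each type $h$ to exactly $n_h$ agents. Agent $a$ \textbf{trades} if $x(a)\neq\omega(a)$. Given prices $p:H\to\mathbb R$, he can \textbf{afford} $h$ if $p(h)\leq p(\omega(a))$.

\begin{defn}
A \textbf{solution} is a pair $(x,p)$ in which every agent $a$ can afford $x(a)$. Agent $a$ is \textbf{satisfied} if he cannot afford any type that he strictly prefers to $x(a)$. The maximum number of satisfied agents over all solutions is $\sat(M)$.
\end{defn}

A competitive equilibrium is a solution in which everyone is satisfied. Since $\sum_a p(x(a))=\sum_a p(\omega(a))$, every solution has $p(x(a))=p(\omega(a))$ for all $a$. That is, trade only occurs between types of equal price.

\begin{example}\label{ex:three}
Agent 1 owns $g$ and likes $h$. Agents 2 and 3 own $h$ and like $g$. If $p(g)>p(h)$, there is no trade and agent 1 is unsatisfied. If $p(g)\leq p(h)$, agents 2 and 3 both demand the single house of type $g$. So there is no equilibrium, and $\sat(M)=2$.
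\end{example}

\subsection{Approximation}

A \textbf{$\rho$-approximation} is a polynomial-time algorithm that finds, in every market $M$, a solution with at least $\sat(M)/\rho$ satisfied agents. Algorithms are deterministic, and $\log$ denotes the binary logarithm.

\section{Top trading cycles with representatives}\label{sec:ttc}

TTC cannot be run on all agents, since it may place two copies of a type in different cycles. It can be run on one owner of each type.

\begin{algo}\label{alg:ttc}
Choose one owner of each type as its representative, and fix a rule for breaking ties.
\begin{enumerate}
\item Each remaining type points to its representative's favorite remaining type.
\item Select a cycle, possibly a loop. Give each representative in it the type he points to. Give the types in the cycle a common price, lower than all prices set so far, and remove them.
\item If types remain, return to step 1.
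\end{enumerate}
All other agents keep their houses.
\end{algo}

A representative can afford exactly the types that remain when his cycle is selected. This is the argument of \citet{SS74}, and it gives the following.

\begin{prop}\label{prop:ttc}
Algorithm \ref{alg:ttc} finds a solution with at least $m$ satisfied agents.
\end{prop}

This is a good guarantee when duplicates are rare. The next example shows that it can be poor otherwise.

\begin{example}
Arrange the types in a circle, with $n/m$ owners each. Every agent likes only the next type. Algorithm \ref{alg:ttc} satisfies $m$ agents, while moving everyone one step at a common price satisfies all $n$.
\end{example}

One can also satisfy $n/m$ agents by making the most common type the cheapest. The better of these two solutions satisfies $\sqrt n$ agents. We next show that $\sqrt n$ is not the right answer.

\section{Results}\label{sec:results}

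\subsection{General preferences}

Our first result improves the guarantee $n/m$ to roughly $n/\sqrt m$.

\begin{thm}\label{thm:alg}
There are a constant $c>0$ and a polynomial-time algorithm that, in every market, finds a solution satisfying at least
\[
\max\Big\{m,\ \frac{c\,n}{\sqrt{m\log n}}\Big\}\ \geq\ \frac{c^{2/3}\,n^{2/3}}{(\log n)^{1/3}}
\]
agents.
\end{thm}
\begin{proof} Appendix \ref{app:alg}. \end{proof}

Since $\sat(M)\leq n$, we obtain the following.

\begin{cor}
There is an algorithm that is both an $O((n\log n)^{1/3})$-approximation and an $O(\sqrt{m\log n})$-approximation.
\end{cor}

To see the idea, suppose that every type has $\mu$ owners, and ignore logarithms. If most agents like fewer than $\sqrt m$ types, make a random $1/\sqrt m$ share of the types cheap. Many of their owners then cannot afford anything they like, so they are satisfied without trading. If most agents like more than $\sqrt m$ types, there is a great deal of freedom in closing trading cycles. We use it to find a block of about $\sqrt m$ types within which about $\mu$ agents can receive their favorite type. The block plays the role of a top trading cycle: we give it the highest price, remove it, and repeat. Either way, about $\mu\sqrt m=n/\sqrt m$ agents are satisfied.

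The exponent $2/3$ is not an artifact of this method.

\begin{thm}\label{thm:example}
For every integer $\mu\geq2$, there is a market with $n=\mu^3$ agents and strict preferences in which $\sat(M)\leq9n^{2/3}$.
\end{thm}
\begin{proof} Appendix \ref{app:hard}. \end{proof}

These markets have $\mu^2$ types arranged in a common quality ranking. Every agent likes all types of higher quality than his own, and a few random types of lower quality. Within a price level, everyone competes for the best type, but few of its owners accept anything else at that level. So trade satisfies few agents. The random tastes also ensure that few agents can be priced out of everything they like.

If the tastes for lower types are restricted to the edges of a graph, a large independent set allows almost everyone to be priced out. This makes it hard to tell the worst markets from nearly the best ones.

\begin{thm}\label{thm:hard}
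Fix $\varepsilon>0$. The following hold even for strict preferences.
\begin{enumerate}
\item There is no $n^{1/3-\varepsilon}$-approximation unless $\mathrm{NP}=\mathrm{ZPP}$.
\item There is no $m^{1/2-\varepsilon}$-approximation, and no $n^{1/4-\varepsilon}$-approximation, unless $\mathrm P=\mathrm{NP}$.
\end{enumerate}
\end{thm}
\begin{proof} Appendix \ref{app:hard}. \end{proof}

Thus the exponents of $n$ and $m$ in the corollary are both optimal. Recall that under strict preferences, it is easy to decide whether \emph{all} agents can be satisfied \citep{CF10}.

\subsection{Trichotomous preferences}

Under trichotomous preferences, every agent who trades is satisfied. This rules out the markets of Theorem \ref{thm:example}. In fact, no market is worse than Example \ref{ex:three}.

\begin{thm}\label{thm:tri}
There is a polynomial-time algorithm that, in every market with trichotomous preferences, finds a solution satisfying at least $2n/3$ agents. In particular, it is a $3/2$-approximation.
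\end{thm}
\begin{proof} Appendix \ref{app:tri}. \end{proof}

The algorithm computes an allocation with as many traders as possible, together with the prices that would support it if money were available. From these it builds three solutions, which together satisfy at least $2n$ agents. Both the guarantee and the ratio are optimal.

\begin{thm}\label{thm:trihard}
The following hold for trichotomous markets with at most two houses of each type.
\begin{enumerate}
\item For every $n$ divisible by $3$, some market has $\sat(M)=2n/3$.
\item Assume the UGC. For every $\varepsilon>0$, there is no $(3/2-\varepsilon)$-approximation unless $\mathrm P=\mathrm{NP}$.
\end{enumerate}
\end{thm}
\begin{proof} Appendix \ref{app:tri}. \end{proof}

\section{Conclusion}\label{sec:concl}

We have determined how many agents can be guaranteed to be satisfied when identical houses share a price, and how well the optimum can be approximated. In both preference classes, the two answers coincide. The best approximation ratio is essentially that of an algorithm that only aims for the worst-case guarantee.

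Some finer questions remain. Theorems \ref{thm:alg} and \ref{thm:example} differ by a factor of order $(\log n)^{1/3}$. Our proof of hardness for the exponent $1/3$ uses a randomized reduction, and we do not know whether it can be derandomized. Finally, we have taken preferences as given. It would be interesting to know what share of agents can be satisfied by a strategy-proof mechanism.

\appendix
\section{Proofs}\label{app}

We will appeal to three known facts. The first is the integrality of the transportation problem and its dual; see \citet{ShSh71} and \citet{Schrijver86}.

\begin{fact}\label{fact:lp}
Give each agent $a$ a set of permitted types, consisting of $\omega(a)$ and some types in $L(a)$, and an integer weight $w(a,h)$ for each permitted type $h$. Consider fractional allocations, in which every agent receives permitted types in a total amount of $1$ and each type $h$ is handed out in a total amount of $n_h$. The maximum total weight is attained by an allocation $x$. Further, there is $\pi:H\to\mathbb Z$ such that each $x(a)$ maximizes $w(a,h)-\pi(h)$ over $a$'s permitted types. Both $x$ and $\pi$ can be found in polynomial time.
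\end{fact}

Let $\alpha(G)$ denote the size of a largest independent set of a graph $G$.

\begin{fact}[\citealp{Hastad99,Zuckerman07}]\label{fact:is}
For every $\delta\in(0,1/2)$, it is NP-hard to distinguish graphs on $m$ vertices with $\alpha(G)\geq m^{1-\delta}$ from those with $\alpha(G)\leq m^{\delta}$.
\end{fact}

For a digraph $D$ on a vertex set $V$, let $\gamma(D)$ be the size of a largest set of vertices that induces no directed cycle.

\begin{fact}[\citealp{Svensson13}]\label{fact:fvs}
Assume the Unique Games Conjecture of \citet{Khot02}. For every $\delta\in(0,1/2)$, it is NP-hard to distinguish digraphs with $\gamma(D)\geq(1-\delta)|V|$ from those with $\gamma(D)\leq\delta|V|$.
\end{fact}

\subsection{The algorithm for general preferences}\label{app:alg}

Let $\ell=\lceil\log(2n^2)\rceil$, and note that $3\leq\ell\leq4\log n$. The following lemma constructs the blocks.

\begin{lem}\label{lem:block}
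Let $k,d,\nu$ be positive integers, with $d$ even, $d^2\geq4k\ell$ and $\nu\geq d$. Let $U$ be a non-empty set of at most $k$ types. Suppose that each $h\in U$ has a set $F(h)$ of $\nu$ owners who each like at least $d$ types in $U$. Then we can find in polynomial time a non-empty set $B\subseteq U$ with $|B|\leq5d$, and an allocation with the following properties. All trade is among owners of types in $B$, and at least $\nu/12$ of these owners receive one of their best types in $U$.
\end{lem}

\begin{proof}
For each agent $a$ in some $F(h)$, fix a best type $f(a)$ in $U$. Note that $f(a)\in L(a)$. Let $g=\lfloor\nu/d\rfloor$, so that $\nu/2\leq gd\leq\nu$. We proceed in four steps.

\medskip\noindent\textit{Step 1: a small set of types that everyone can reach.}
For $h,t\in U$, let $c_h(t)$ be the number of agents $a\in F(h)$ with $f(a)=t$. For each $h$, list $U$ as $t^h_0,t^h_1,\dots,t^h_{|U|-1}$ in non-increasing order of $c_h$. Consider the following subsets of $U$:
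\begin{itemize}
\item the sets $L(a)\cap U$, for $h\in U$ and $a\in F(h)$;
\item the runs $\{t^h_{(i-1)d+1},\dots,t^h_{id}\}$, for $h\in U$ and $i\geq1$ with $id\leq|U|-1$.
\end{itemize}
There are at most $n+n^2\leq2n^2$ of these sets, and each has at least $d$ elements. Repeatedly pick a type that lies in the most sets not yet hit. Each pick hits at least a share $d/k$ of them, so after $j$ picks at most $2n^2e^{-jd/k}$ remain. This is less than $1$ once $j>k\ell/d$. We obtain a set $S\subseteq U$ that meets all of the sets, with
\[
|S|\leq k\ell/d+1\leq d/4+1 .
\]
For each agent $a$ in some $F(h)$, fix a type $r(a)\in L(a)\cap S$.

Let $F^*(h)=\{a\in F(h):f(a)\in S\cup\{t^h_0\}\}$. The $i$th run for $h$ contains a type of $S$, and that type has count at least $c_h(t^h_{id})$. The runs are disjoint and do not contain $t^h_0$. Therefore
\[
|F^*(h)|\ \geq\sum_{i\geq0,\ id\leq|U|-1}c_h(t^h_{id})\ \geq\ \frac1d\sum_{t\in U}c_h(t)\ =\ \frac\nu d\ \geq\ g .
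\]

\medskip\noindent\textit{Step 2: spreading out from $S$.}
For each $s\in S$, we choose a set $\Phi(s)\subseteq U$ of $d/2$ types and disjoint groups $Q(s,h)\subseteq F(s)$, one for each $h\in\Phi(s)$. Each group $Q(s,h)$ consists of $g$ agents who like $h$.

This can be done greedily. Suppose fewer than $d/2$ groups have been chosen. At least $\nu-gd/2\geq\nu/2$ agents of $F(s)$ are unused, and each likes at least $d/2$ unused types in $U$. So some unused type is liked by at least $\nu d/(4k)\geq\nu/d\geq g$ unused agents.

\medskip\noindent\textit{Step 3: choosing the block.}
For $h\in U$, define a probability distribution $\beta_h$ on $S$ as follows. Draw $a$ uniformly from $F^*(h)$, draw $a'$ uniformly from $F(f(a))$, and output $r(a')$. Consider the polytope of non-negative vectors $z=(z(s,h))_{s\in S,\,h\in\Phi(s)}$ satisfying
\begin{align}
\sum_{s,h}z(s,h)&=d/2,\label{eq:total}\\
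\sum_{h}z(s,h)&=\sum_{s',h}z(s',h)\,\beta_h(s) &&\text{for all }s\in S,\label{eq:balance}\\
z_h:=\sum_{s}z(s,h)&\leq1 &&\text{for all }h\in U.\label{eq:cap}
\end{align}
The polytope is non-empty. To see this, consider the Markov chain on $S$ that moves from $s'$ to $s$ with probability $(2/d)\sum_{h\in\Phi(s')}\beta_h(s)$. If $\sigma$ is a stationary distribution, then $z(s,h)=\sigma(s)$ satisfies all of the constraints.

Compute a vertex $z$. By \eqref{eq:total}, at most $d/2$ of the constraints \eqref{eq:cap} are tight. So $z$ has at most $1+|S|+d/2$ positive coordinates. Let $Y=\{h:z_h>0\}$ and
\[
B=S\cup Y\cup\{t^h_0:h\in Y\}.
\]
Then $|B|\leq3|S|+d+2\leq7d/4+5\leq5d$.

\medskip\noindent\textit{Step 4: trading within the block.}
We define three kinds of fractional trades. In each, an agent gives up an amount of his own type for the same amount of a type he likes.
\begin{enumerate}
\item[(a)] Each agent in $Q(s,h)$ receives $z(s,h)$ of type $h$.
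\item[(b)] Each agent $a\in F^*(h)$ receives $gz_h/|F^*(h)|$ of type $f(a)$. Let $u_t$ be the total amount of type $t$ received in this way.
\item[(c)] Each agent $a\in F(t)$ receives $u_t/\nu$ of type $r(a)$.
\end{enumerate}
Only types in $B$ are given up or received in positive amounts.

These trades balance. The amount of $h$ received in (a) is $gz_h$, which is the amount of $h$ given up in (b). The amount of $t$ received in (b) is the amount of $t$ given up in (c). The amount of $s$ received in (c) is $g\sum_hz_h\beta_h(s)$. By \eqref{eq:balance}, this is the amount of $s$ given up in (a).

No agent trades more than one unit in any one kind of trade. For (a) and (b), this follows from \eqref{eq:cap}, the disjointness of the groups, and $|F^*(h)|\geq g$. For (c), it follows from $u_t\leq gd/2\leq\nu$.

Now divide all trades by $3$, and let each agent keep the rest of his own house. This is a fractional allocation. By \eqref{eq:total}, the trades of kind (b) give agents their types $f(a)$ in a total amount of $gd/6\geq\nu/12$. Apply Fact \ref{fact:lp}, permitting trade only within $B$, with weight $1$ on the pairs $(a,f(a))$ and weight $0$ elsewhere. This gives the desired allocation.
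\end{proof}

\noindent\textbf{Theorem \ref{thm:alg}.} \emph{There are a constant $c>0$ and a polynomial-time algorithm that, in every market, finds a solution satisfying at least $\max\{m,\,cn/\sqrt{m\log n}\}\geq c^{2/3}n^{2/3}/(\log n)^{1/3}$ agents.}

\begin{proof}
Number the types so that $n_1\geq\dots\geq n_m$. Choose $k$ to maximize $n_k\sqrt k$, and let $\mu=n_k$. Since $n=\sum_in_i\leq\mu\sqrt k\sum_{i\leq m}i^{-1/2}\leq2\mu\sqrt{km}$, we have
\begin{equation}\label{eq:mu}
\mu\sqrt k\geq\frac{n}{2\sqrt m}.
\end{equation}
Let $\nu=\lceil\mu/2\rceil$ and $d=2\lceil\sqrt{k\ell}\,\rceil$. Then $4k\ell\leq d^2\leq16k\ell$. We will find a solution satisfying at least $k\mu/(240d)$ agents.

If $\nu<d$, then $k\mu/d<2k\leq2m$, and Proposition \ref{prop:ttc} suffices. So assume $\nu\geq d$. Start with $U=\{1,\dots,k\}$, and repeat the following until $U$ is empty.
\begin{itemize}
\item If some $h\in U$ has fewer than $\nu$ owners who like at least $d$ types in $U$, remove one such $h$ and call it \textit{peeled}. Write $U_h$ for the set $U$ just before the removal.
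\item Otherwise, remove the block $B$ given by Lemma \ref{lem:block}, and record its trades.
\end{itemize}
There are two cases.

\medskip\noindent\textit{Case 1: the blocks contain at least $k/2$ types.}
Then there are at least $k/(10d)$ blocks. Give the types $k+1,\dots,m$ the highest price. Give each block and each peeled type its own price, decreasing in the order of removal. Execute the recorded trades. This is a solution, since the blocks are disjoint and each trade stays within a block. An owner of a type in a block can afford exactly the types that were in $U$ just before that block was removed. So each block has at least $\nu/12\geq\mu/24$ satisfied owners, for a total of at least $k\mu/(240d)$.

\medskip\noindent\textit{Case 2: at least $k/2$ types are peeled.}
A peeled type $h$ has at least $\mu-\nu+1\geq\mu/2$ owners $a$ with $|L(a)\cap U_h|\leq d-1$. Select each peeled type independently with probability $1/d$. Give the selected types distinct prices, decreasing in the order of removal. Give all other types a higher price, and let nobody trade.

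Such an owner $a$ of $h$ is satisfied if $h$ is selected and no type in $L(a)\cap U_h$ is selected. This event has probability at least $(1/d)(1-1/d)^{d-1}\geq1/(ed)$. So the expected number of these events is at least $k\mu/(4ed)$. Their probabilities are easy to compute conditional on any partial selection. We can therefore decide the types one at a time without lowering the conditional expectation. This gives a solution with at least $k\mu/(4ed)\geq k\mu/(240d)$ satisfied agents.

\medskip
By \eqref{eq:mu} and $d\leq4\sqrt{k\ell}\leq8\sqrt{k\log n}$,
\[
\frac{k\mu}{240d}\geq\frac{\mu\sqrt k}{1920\sqrt{\log n}}\geq\frac{n}{3840\sqrt{m\log n}} .
\]
Take $c=1/3840$, and return the better of this solution and that of Algorithm \ref{alg:ttc}. The last inequality in the theorem follows from $\max\{u,v\}\geq u^{1/3}v^{2/3}$.
\end{proof}

\subsection{Bad markets and hardness for general preferences}\label{app:hard}

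Theorems \ref{thm:example} and \ref{thm:hard} use the same construction. Let $G$ be a graph on $\{1,\dots,m\}$, and write $\alpha=\alpha(G)$. The types are the vertices. Type $t$ has $\mu$ owners, denoted $(t,1),\dots,(t,\mu)$. Each agent $(t,j)$ is given a set $D(t,j)$ of neighbors of $t$ that are smaller than $t$. He likes exactly the types in $\{t+1,\dots,m\}\cup D(t,j)$, and among these he prefers larger numbers. All types other than these and $t$ are unacceptable. Preferences are thus strict.

For a set $R$ of vertices, let
\[
X_R=\big|\{(t,j):t\in R\text{ and }D(t,j)\cap R=\emptyset\}\big| .
\]
For $t\in R$, let $\deg_R(t)$ be the number of neighbors of $t$ in $R$ that are smaller than $t$. For every integer $i\geq0$,
\begin{equation}\label{eq:deg}
|\{t\in R:\deg_R(t)\leq i\}|\leq\alpha(i+1).
\end{equation}
Indeed, coloring this set greedily in increasing order splits it into at most $i+1$ independent sets.

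\begin{lem}\label{lem:reduction}
Suppose that for all $s<t$, at most $\lambda$ of the sets $D(t,1),\dots,D(t,\mu)$ contain $s$. Then
\[
\mu\alpha\ \leq\ \sat(M)\ \leq\ 2\lambda m+\max_RX_R .
\]
\end{lem}

\begin{proof}
Let $I$ be an independent set. Set $p(t)=t$ for $t\in I$ and $p(t)=m+1$ otherwise, and let nobody trade. An owner of $t\in I$ can afford only types $s\in I$ with $s\leq t$, and he likes none of them. This gives the lower bound.

For the upper bound, fix a solution. Consider a price class $P$; that is, the set of all types with a given price. Let $h$ be the largest type whose price is at most this price. An owner of a type in $P\setminus\{h\}$ has $h$ as his unique best affordable type. He is satisfied only if he receives $h$. If $h\notin P$, this is impossible, and the class has no satisfied owners.

Suppose $h\in P$, and call $h$ a \textit{leader}. An owner of $h$ who trades receives a smaller type in $P$. Each such type is acceptable to at most $\lambda$ owners of $h$, so at most $\lambda|P|$ owners of $h$ trade. Hence at most $\lambda|P|$ other agents receive $h$. Summing over classes, at most $2\lambda m$ agents are satisfied, apart from owners of leaders who do not trade.

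Let $R$ be the set of leaders. If $s,t\in R$ and $s<t$, then $p(s)<p(t)$, since $s$ is the largest type of price at most $p(s)$. So an agent $(t,j)$ with $t\in R$ can afford every type in $D(t,j)\cap R$. If he is satisfied without trading, this set is empty. There are at most $X_R$ such agents.
\end{proof}

\begin{lem}\label{lem:random}
Let $\mu\geq2$. For each edge $st$ with $s<t$, independently choose $j\in\{1,\dots,\mu\}$ uniformly at random and put $s$ into $D(t,j)$. With probability at least $1/2$,
\[
\sat(M)\leq3m+6\alpha\mu^2 .
\]
\end{lem}

\begin{proof}
Fix $R$, and let $\theta=1-1/\mu$. For $t\in R$, the event $D(t,j)\cap R=\emptyset$ has probability $\theta^{\deg_R(t)}$. By \eqref{eq:deg},
\[
\sum_{t\in R}\theta^{\deg_R(t)}=(1-\theta)\sum_{i\geq0}\theta^i\,|\{t\in R:\deg_R(t)\leq i\}|\leq\alpha(1-\theta)\sum_{i\geq0}(i+1)\theta^i=\alpha\mu .
\]
So $\mathbb EX_R\leq\alpha\mu^2$.

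For a fixed $t$, any $i$ of these events occur together with probability $(1-i/\mu)^{\deg_R(t)}\leq\theta^{i\deg_R(t)}$. Events for different $t$ are independent. Thus the probability that any given events all occur is at most the product of their probabilities. Let $y=6\alpha\mu^2+m+1$. A union bound over all choices of $y$ events gives
\[
\Pr[X_R\geq y]\leq\frac{(\mathbb EX_R)^y}{y!}\leq\Big(\frac{e\alpha\mu^2}{y}\Big)^y\leq2^{-y}\leq2^{-m-1}.
\]
There are $2^m$ sets $R$. So with probability at least $1/2$, we have $X_R\leq6\alpha\mu^2+m$ for all $R$. Now apply Lemma \ref{lem:reduction} with $\lambda=1$.
\end{proof}

\noindent\textbf{Theorem \ref{thm:example}.} \emph{For every integer $\mu\geq2$, there is a market with $n=\mu^3$ agents and strict preferences in which $\sat(M)\leq9n^{2/3}$.}

\begin{proof}
Apply Lemma \ref{lem:random} to the complete graph on $m=\mu^2$ vertices. Since $\alpha=1$, some outcome has $\sat(M)\leq9\mu^2$.
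\end{proof}

\noindent\textbf{Theorem \ref{thm:hard}.} \emph{Fix $\varepsilon>0$. Even for strict preferences, (1) there is no $n^{1/3-\varepsilon}$-approximation unless $\mathrm{NP}=\mathrm{ZPP}$, and (2) there is no $m^{1/2-\varepsilon}$-approximation, and no $n^{1/4-\varepsilon}$-approximation, unless $\mathrm P=\mathrm{NP}$.}

\begin{proof}
We may assume $\varepsilon<1/4$. Let $G$ be an instance of Fact \ref{fact:is} with $\delta=\varepsilon/4$. We may also assume that $m$ is large.

\medskip\noindent\textit{Part 1.}
Let $\mu$ be the largest power of $2$ with $\mu^2\leq m$, and build the random market of Lemma \ref{lem:random}. It has $n=m\mu\leq m^{3/2}$ agents, and $\mu>\sqrt m/2$.

If $\alpha\geq m^{1-\delta}$, then $\sat(M)\geq m^{3/2-\delta}/2$ for every outcome, by Lemma \ref{lem:reduction}. An $n^{1/3-\varepsilon}$-approximation then satisfies at least $m^{1-\delta+3\varepsilon/2}/2>9m^{1+\delta}$ agents. If $\alpha\leq m^\delta$, then $\sat(M)\leq9m^{1+\delta}$ with probability at least $1/2$. So such an approximation would distinguish the two cases with one-sided error. This gives $\mathrm{NP}\subseteq\mathrm{coRP}$, and hence $\mathrm{NP}=\mathrm{ZPP}$.

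\medskip\noindent\textit{Part 2.}
Choose a prime $q$ with $\sqrt m\leq q\leq2\sqrt m$. Identify the vertices with distinct points of the plane $\mathbb F_q^2$. Let $\mu=q^2$, and index the owners of each type by the $q^2$ non-vertical lines. Let $D(t,j)$ consist of the smaller neighbors of $t$ that lie on line $j$. Each point lies on $q$ of these lines, so Lemma \ref{lem:reduction} applies with $\lambda=q$.

Fix a set of $i\geq1$ points, and let $\xi$ count those on a uniformly random non-vertical line. Each point is on the line with probability $1/q$, and any two are both on it with probability at most $1/q^2$. So $\mathbb E\xi=i/q$ and $\mathbb E\xi^2\leq i/q+(i/q)^2$. By the Cauchy--Schwarz inequality, $\Pr[\xi>0]\geq(\mathbb E\xi)^2/\mathbb E\xi^2\geq i/(q+i)$. Hence at most $q^3/(q+i)\leq q^3/(1+i)$ lines miss the set. This bound is also valid for $i=0$.

By \eqref{eq:deg}, the $i$th smallest of the numbers $1+\deg_R(t)$ is at least $i/\alpha$. Therefore
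\[
X_R\leq q^3\sum_{t\in R}\frac1{1+\deg_R(t)}\leq q^3\alpha(1+\ln m).
\]
Since $m\leq q^2$, we obtain
\[
q^2\alpha\ \leq\ \sat(M)\ \leq\ 3q^3\alpha(1+\ln m).
\]
The values of $\sat(M)$ in the two cases of Fact \ref{fact:is} thus differ by a factor of at least $m^{1/2-2\delta}/(6(1+\ln m))$. Since $n=mq^2\leq4m^2$, this factor exceeds both $m^{1/2-\varepsilon}$ and $n^{1/4-\varepsilon}$.
\end{proof}

\subsection{Trichotomous preferences}\label{app:tri}

\noindent\textbf{Theorem \ref{thm:tri}.} \emph{There is a polynomial-time algorithm that, in every market with trichotomous preferences, finds a solution satisfying at least $2n/3$ agents.}

\begin{proof}
Apply Fact \ref{fact:lp}, with weight $1$ for each liked type and weight $0$ for an agent's own type. We obtain an allocation $x$ and integers $\pi(h)$ with the following properties.
\begin{itemize}
\item If $a$ does not trade, then $\pi(h)\geq\pi(\omega(a))+1$ for all $h\in L(a)$.
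\item If $a$ trades, then $\pi(x(a))\leq\pi(\omega(a))+1$, and $x(a)$ minimizes $\pi$ on $L(a)$.
\end{itemize}
Let $N$ be the set of agents who do not trade. Split the traders into $T_+$, $T_0$ and $T_-$ according to the sign of $\pi(x(a))-\pi(\omega(a))$. These differences sum to zero. They equal $1$ on $T_+$ and are at most $-1$ on $T_-$. Hence
\begin{equation}\label{eq:updown}
|T_+|\geq|T_-| .
\end{equation}
An agent in $N\cup T_+$ likes only types with a higher value of $\pi$ than his own. An agent in $T_0$ likes no type with a lower value.

Next, permit only agents in $T_0$ to trade, and only for liked types with the same value of $\pi$ as their own. By Fact \ref{fact:lp}, find such an allocation $x'$ with as many traders as possible. Let $C\subseteq T_0$ be its set of traders.

Draw an arc from $\omega(a)$ to $h$ whenever $a\in T_0\setminus C$, $h\in L(a)$ and $\pi(h)=\pi(\omega(a))$. These arcs contain no directed cycle, since executing a simple cycle would add traders to $x'$. So there is a numbering $\tau:H\to\{1,\dots,m\}$ that increases along every arc.

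Now consider three solutions.
\begin{enumerate}
\item The allocation $x$ with a constant price satisfies $T_+\cup T_0\cup T_-$.
\item The allocation $x'$ with prices $\pi$ satisfies $N\cup T_+\cup C$.
\item No trade, with prices $\pi+\tau/(m+1)$, satisfies $N\cup T_+\cup(T_0\setminus C)$.
\end{enumerate}
In each case, every listed agent either receives a type he likes or cannot afford one. By \eqref{eq:updown}, the three solutions satisfy a total of at least
\[
2|N|+3|T_+|+2|T_0|+|T_-|\ \geq\ 2\big(|N|+|T_+|+|T_0|+|T_-|\big)=2n
\]
agents. Return the best of the three.
\end{proof}

\noindent\textbf{Theorem \ref{thm:trihard}.} \emph{For trichotomous markets with at most two houses of each type, (1) for every $n$ divisible by $3$, some market has $\sat(M)=2n/3$, and (2) under the UGC, there is no $(3/2-\varepsilon)$-approximation for any $\varepsilon>0$ unless $\mathrm P=\mathrm{NP}$.}

\begin{proof}
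Let $D$ be a digraph on $V$, with loops allowed. For each $v\in V$, create types $g_v$ and $h_v$. Type $g_v$ has one owner, who likes only $h_v$. Type $h_v$ has two owners, who like the types $g_u$ for all arcs $vu$. We claim that
\begin{equation}\label{eq:gadget}
\sat(M)=2|V|+\gamma(D).
\end{equation}

Let $Y\subseteq V$ induce no cycle, and list it as $v_1,\dots,v_k$ so that all arcs within $Y$ go forward. Set
\[
p(g_{v_1})<p(h_{v_1})<p(g_{v_2})<\dots<p(g_{v_k})<p(h_{v_k}).
\]
For $v\notin Y$, price $h_v$ below all of these types and $g_v$ above all of them, so that every $g_u$ costs more than $h_v$. Let nobody trade. All owners of the types $h_v$ are satisfied, and so is the owner of $g_v$ for each $v\in Y$. Thus $\sat(M)\geq2|V|+\gamma(D)$.

Conversely, fix a solution. Let $Y$ be the set of vertices whose three agents are all satisfied, and take $v\in Y$. Only one agent likes $h_v$, so some owner of $h_v$ does not trade. Since he is satisfied, $p(h_v)<p(g_u)$ for every arc $vu$. The owner of $g_v$ either receives $h_v$ or cannot afford it, so $p(g_v)\leq p(h_v)$. Hence $p(g_v)<p(g_u)$ along every arc leaving a vertex of $Y$, and $Y$ induces no cycle. At most $2|V|+|Y|\leq2|V|+\gamma(D)$ agents are satisfied. This proves \eqref{eq:gadget}.

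For part 1, put a loop at each of $n/3$ vertices, so that $\gamma(D)=0$. For part 2, Fact \ref{fact:fvs} and \eqref{eq:gadget} show that it is NP-hard to distinguish $\sat(M)\geq(3-\delta)|V|$ from $\sat(M)\leq(2+\delta)|V|$. For small $\delta$, the ratio of these bounds exceeds $3/2-\varepsilon$.
\end{proof}

\end{document}
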